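\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools, dsfont}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sub}{\varrho}
\newcommand{\bbo}{\mathds{1}}

\title[Unique ergodicity from letter averages]{\bf Unique ergodicity from letter averages, for substitutions on compact alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{substitutions, infinite alphabets, positive operators, unique ergodicity}
\subjclass[2020]{37B10, 37A25, 47B65}

\begin{abstract}
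Walton, completing a result of Ma\~{n}ibo, Rust and Walton, proved that the normalised operator of an irreducible substitution on a compact Hausdorff alphabet is strongly power convergent exactly when the substitution has a natural length function (NLF) and a uniquely ergodic subshift. We give a short, self-contained proof. Both directions follow from a criterion that involves no length function: unique ergodicity is equivalent to uniform convergence, to constants, of the averages of continuous functions over the letters of superwords. The criterion rests on one counting estimate. We also give a brief proof that Walton's primitive substitution on the one-point compactification of the natural numbers is not uniquely ergodic. A second primitive substitution on that alphabet is shown to be uniquely ergodic without having a NLF, so the NLF cannot be omitted from the theorem.
\end{abstract}

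\maketitle

\section{Introduction}

A substitution \(\sub\) turns each letter of an alphabet \(\A\) into a finite word, and its `superwords' \(\sub^n(a)\) generate a subshift \(X \subseteq \A^\Z\). When \(\A\) is finite and \(\sub\) is primitive, Perron--Frobenius theory shows that \(X\) is uniquely ergodic \cite{Que10}. Much of the topological theory survives when \(\A\) is only compact Hausdorff and \(\sub\) is continuous \cite{MRW25}, but this conclusion does not. Durand, Ormes and Petite \cite{DOP18} found primitive counterexamples on Cantor alphabets, and Walton \cite{Wal26} has recently found one on \(\N_\infty = \N_0 \cup \{\infty\}\), the one-point compactification of \(\N_0 = \{0,1,2,\ldots\}\).

What, then, should take the place of primitivity? The substitution matrix becomes an operator \(M\) on \(E = C(\A)\), with spectral radius \(r\) and normalisation \(T = M/r\). A non-negative eigenvector of \(M\) is called a natural length function (NLF), and \(T\) is strongly power convergent if \(T^n f\) converges uniformly for each \(f \in E\). Full definitions are in Section \ref{sec:prereqs}. Our purpose is to give a simple proof of the following answer.

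\begin{theorem}[{\cite[Theorem 1.1]{Wal26}}] \label{thm:main}
For an irreducible substitution \(\sub\) on a compact Hausdorff alphabet, these two conditions are equivalent:
\begin{enumerate}
	\item the operator \(T\) is strongly power convergent;
	\item there is a natural length function for \(\sub\), and the subshift \(X\) is uniquely ergodic.
\end{enumerate}
\end{theorem}

We know of two earlier proofs that (1) implies (2). The original one, by Ma\~{n}ibo, Rust and Walton \cite{MRW25}, passes to a tiling space and uses Frank and Sadun's description \cite{FS14} of the invariant measures of fusion tilings. The second, in \cite[Appendix A]{Wal26}, averages a function on \(X\) along a chosen occurrence of each superword. The outcome need not be continuous in the seed letter, so it is smoothed with a partition of unity before \(T\) is applied. The errors are then carried through asymptotics for the lengths of superwords at three different levels, and through a decomposition of the elements of \(X\) into superwords. The converse is proved in \cite[Section 3]{Wal26}, again by way of asymptotics for these lengths.

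We work instead with the quotient
\[
(Q_n f)(a) \coloneqq \frac{(M^n f)(a)}{(M^n \bbo)(a)} ,
\]
which is just the average of \(f \in E\) over the letters of \(\sub^n(a)\).

\begin{proposition} \label{prop:criterion}
Let \(\sub\) be irreducible. Then \(X\) is uniquely ergodic if and only if, for every \(f \in E\), the functions \(Q_n f\) converge uniformly to a constant \(\mu(f)\).
\end{proposition}

The two directions of Theorem \ref{thm:main} then come from the identities \(Q_n f = T^n f / T^n \bbo\) and \(T^n f = \ell \cdot Q_n f / Q_n \ell\), where \(\ell\) is a NLF.

The `only if' part of the proposition is the uniform ergodic theorem read along superwords, an idea we take from \cite[Section 3]{Wal26}. For the `if' part we cut long words into superwords and neglect what happens at the cuts. That device is classical for finite alphabets; see \cite[Section 5]{BD14} and \cite[Section 3.5]{Thu19} for its use with \(S\)-adic systems. Two observations let it work here with a single estimate. First, if a function of finitely many coordinates is summed only over the windows lying \emph{inside} a superword, then the sum is already continuous in the seed, and nothing needs smoothing. Second, subtracting a multiple of the word length gives this sum mean zero, after which no asymptotics for lengths are needed. The estimate concerns finite words only, so we never have to decompose an element of \(X\).

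We also simplify the proof of Walton's counterexample \cite[Theorem 4.1]{Wal26}. The original bounds a recursively defined sequence of weights from below, by an induction whose base case is checked on fractions with up to twelve digits. Counting each letter separately reduces the matter to two sums of fractions, and gives a slightly better growth rate (Theorem \ref{thm:non-UE}). Lastly, it is asked in \cite[Section 1]{Wal26} whether unique ergodicity might already force a NLF to exist, or at least force the lengths of all \(n\)-superwords to be uniformly comparable. Proposition \ref{prop:criterion} lets us show that it forces neither (Theorem \ref{thm:no NLF}). We do not revisit the results of \cite{Wal26} on quasi-compactness.

Section \ref{sec:prereqs} fixes notation and proves the few consequences of irreducibility that we use. Proposition \ref{prop:criterion} and Theorem \ref{thm:main} are proved in Section \ref{sec:proof}. The two examples, on which those proofs do not depend, occupy Section \ref{sec:examples}. No result about substitutions is assumed.

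\section{Prerequisites and notation} \label{sec:prereqs}

Our conventions are those of \cite{Wal26}.

\subsection{Substitutions and their subshifts}
The \textbf{alphabet} \(\A\) is any non-empty compact Hausdorff space. The set of \textbf{words} \(\A^\ast = \bigsqcup_{n \geq 0} \A^n\) carries the disjoint union topology. We write \(\# w\) for the length of \(w\), put \(w_{[i..j)} = w_i \cdots w_{j-1}\), and write \(u \triangleleft w\) when \(u\) is a subword of \(w\). A sum over \(b \triangleleft w\) runs over the letters of \(w\), with multiplicity.

A \textbf{substitution} is a continuous map \(\sub \colon \A \to \A^\ast\), extended by concatenation to a continuous self-map of \(\A^\ast\). The words \(\sub^n(a)\) with \(a \in \A\) are the \textbf{\(n\)-superwords}. Subwords of superwords are called \textbf{generated}, and words in the closure of the set of generated words are called \textbf{legal}. By continuity, subwords and substitutes of legal words are legal. The \textbf{subshift} \(X\) consists of those \(x \in \A^\Z\) all of whose finite subwords are legal. It is compact and invariant under the left shift \(\sigma\). As in \cite{Wal26}, we always assume that there are arbitrarily long superwords. Then \(X \neq \emptyset\), since it is the intersection of the nested, non-empty, compact sets \(\{x \mid x_{[-n..n)} \text{ is legal}\}\).

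Call \(\B \subseteq \A\) \textbf{stable} if \(\sub(\B) \subseteq \B^\ast\). The substitution is \textbf{irreducible} if \(\emptyset\) and \(\A\) are the only closed stable sets. It is \textbf{primitive} if for each non-empty open \(U \subseteq \A\) there is an \(n\) such that every \(n\)-superword has a letter in \(U\). Taking \(U\) to be the complement of a closed stable set shows that primitivity implies irreducibility.

\subsection{Unique ergodicity}
By a \textbf{measure} we mean a regular Borel probability measure, viewed as a functional on \(C(X)\). The subshift is \textbf{uniquely ergodic} if it has exactly one \(\sigma\)-invariant measure. We use two textbook facts, valid for any continuous self-map of a non-empty compact Hausdorff space \cite[Chapter 10]{EFHN15}. An invariant measure always exists (Krylov--Bogolyubov). If it is unique then, for every \(F \in C(X)\), the time-averages \(\frac{1}{N} \sum_{j=0}^{N-1} F \circ \sigma^j\) converge uniformly to a constant (Oxtoby).

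\subsection{The substitution operator}
Let \(E = C(\A)\) be the space of real continuous functions with the supremum norm, and let \(\bbo\) be the constant function \(1\). The \textbf{substitution operator} \(M \colon E \to E\) and its powers are given by
\[
(M^n f)(a) = \sum_{b \triangleleft \sub^n(a)} f(b) .
\]
Thus \((M^n \bbo)(a) = \# \sub^n(a)\), and \(\|M^n\| = \|M^n \bbo\| \geq 1\) is the greatest length of an \(n\)-superword. We denote the least such length by \(m_n\). Gelfand's Formula gives the spectral radius as \(r = \lim_n \|M^n\|^{1/n} = \inf_n \|M^n\|^{1/n} \geq 1\), and we put \(T \coloneqq M/r\). A \textbf{natural length function} is a non-zero \(\ell \in E\) with \(\ell \geq 0\) and \(M\ell = \lambda \ell\) for some \(\lambda \geq 0\).

The following facts are known, see \cite[Theorem 4.26, Proposition 4.27]{MRW25} and \cite[Corollary 3.4]{Wal26}. Each is proved by exhibiting a closed stable set.

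\begin{lemma} \label{lem:irreducible}
Let \(\sub\) be irreducible.
\begin{enumerate}
	\item[(a)] We have \(1 \leq m_1 \leq m_2 \leq \cdots\) and \(m_n \to \infty\).
	\item[(b)] Every superword occurs in some element of \(X\).
	\item[(c)] A natural length function, if there is one, is strictly positive and spans the space of fixed points of \(T\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If \(\sub(a)\) were empty then \(\{a\}\) would be stable, so equal to \(\A\), and there would be no long superwords. Hence substitution never shortens a word, and the closed sets \(\B_n = \{a \mid \# \sub^n(a) = 1\}\) decrease. Their intersection is stable and is not \(\A\), so it is empty. By compactness some \(\B_n\) is empty, and then \(m_{jn} \geq 2^j\) for all \(j\).

(b) Substitutes of legal words are legal, so applying \(\sub\) letter by letter maps \(X\) into \(X\). The set of letters occurring in \(X\) is therefore stable. It equals the non-empty compact set \(\{x_0 \mid x \in X\}\), so it is all of \(\A\). If \(a\) occurs in \(x \in X\) then \(\sub^n(a)\) occurs in \(\sub^n(x) \in X\).

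(c) If \(g \geq 0\) and \(Mg = \lambda g\) then the zero set of \(g\) is closed and stable, so \(g\) vanishes everywhere or nowhere. A NLF \(\ell\), with eigenvalue \(\lambda\), thus has \(\min \ell > 0\). Applying \(M^n\) to \(\ell / \max \ell \leq \bbo \leq \ell / \min \ell\) gives
\begin{equation} \label{eq:comparable}
\frac{\min \ell}{\max \ell} \, \lambda^n \leq \# \sub^n(a) \leq \frac{\max \ell}{\min \ell} \, \lambda^n \quad \text{for all } a \in \A .
\end{equation}
So \(\lambda = r\), that is, \(T\ell = \ell\). If \(Tf = f\) and \(t = \min (f/\ell)\), then \(f - t\ell\) is non-negative, is fixed by \(T\) and has a zero. Hence \(f = t\ell\).
\end{proof}

\section{Necessary and sufficient conditions for unique ergodicity} \label{sec:proof}

Note that when the constants \(\mu(f) = \lim_n Q_n f\) exist, they are linear in \(f\) and satisfy \(\mu(f) \geq \min f\).

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
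Suppose that \(X\) is uniquely ergodic. By Lemma \ref{lem:irreducible}(b), each value \((Q_n f)(a)\) is a time-average of the continuous function \(x \mapsto f(x_0)\) over an orbit segment of length at least \(m_n\). As \(m_n \to \infty\), Oxtoby's Theorem shows that \(Q_n f\) converges uniformly to a constant.

Conversely, suppose that all the constants \(\mu(f)\) exist. By the Stone--Weierstrass Theorem, the continuous functions of finitely many coordinates are dense in \(C(X)\). After shifting and rescaling, it is therefore enough to show that all invariant measures agree on \(F(x) = \phi(x_{[0..d)})\), where \(d \geq 1\) and \(\phi \colon \A^d \to [-1,1]\) is continuous. Define a continuous function on \(\A^\ast\) by summing over the windows of length \(d\):
\[
S(w) \coloneqq \sum_{0 \leq i \leq \# w - d} \phi(w_{[i..i+d)}) .
\]
Fewer than \(d\) windows straddle any given cut in a word, so
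\begin{equation} \label{eq:cuts}
| S(u_1 \cdots u_j) - S(u_1) - \cdots - S(u_j) | \leq dj \quad \text{for all words } u_1, \ldots, u_j .
\end{equation}

Fix \(k \geq 1\). Since \(\mu(M^k \bbo) \geq 1\), we may choose \(c \in \R\) so that the continuous function
\[
f(b) \coloneqq S(\sub^k(b)) - c \, \# \sub^k(b)
\]
has \(\mu(f) = 0\). Then fix \(n\) with \(\|Q_n f\| \leq 1\).

Every generated word can be written as \(w = u \, \sub^k(z) \, u'\), where \(z\) is a possibly empty concatenation of \(n\)-superwords and \(\# u, \# u' \leq \|M^{k+n}\|\). Indeed, either \(w\) lies in a concatenation of \((k+n)\)-superwords, or it lies in a superword of lower level and we may take \(u = w\). By the choice of \(n\) we have \(|\sum_{b \triangleleft z} f(b)| \leq \# z\), and clearly \(\# z \leq \# w / m_k\). Cutting \(w\) into \(u\), \(u'\) and the words \(\sub^k(b)\) for \(b \triangleleft z\), we obtain from (\ref{eq:cuts}) that
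\begin{equation} \label{eq:key}
| S(w) - c \, \# w | \leq \Big| \sum_{b \triangleleft z} f(b) \Big| + d \, \# z + C \leq \frac{d+1}{m_k} \, \# w + C ,
\end{equation}
where \(C = 2d + 2(1+|c|)\|M^{k+n}\|\) accounts for \(u\) and \(u'\), and does not depend on \(w\).

By continuity, the inequality between the outer terms of (\ref{eq:key}) holds for all legal words. Apply it to \(w = x_{[0..N)}\) for \(x \in X\), in which case \(S(w) = \sum_{j=0}^{N-d} F(\sigma^j x)\). Integrating against any invariant measure \(\nu\), dividing by \(N\) and letting \(N \to \infty\) gives \(|\nu(F) - c| \leq (d+1)/m_k\). So two invariant measures differ on \(F\) by at most \(2(d+1)/m_k\). As \(k\) was arbitrary and \(m_k \to \infty\), they agree on \(F\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1). The function \(\ell \coloneqq \lim_n T^n \bbo\) is non-negative and fixed by \(T\). It is non-zero because \(\|T^n \bbo\| = \|M^n\|/r^n \geq 1\), so it is a NLF. For any \(f \in E\), the limit of \(T^n f\) is also fixed by \(T\). By Lemma \ref{lem:irreducible}(c), this limit is \(t\ell\) for some \(t \in \R\), and \(\min \ell > 0\). Hence
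\[
Q_n f = \frac{T^n f}{T^n \bbo} \longrightarrow \frac{t \ell}{\ell} = t
\]
uniformly, and \(X\) is uniquely ergodic by Proposition \ref{prop:criterion}.

Assume (2), and let \(\ell\) be a NLF. By Lemma \ref{lem:irreducible}(c) we have \(T^n \ell = \ell\) and \(Q_n \ell \geq \min \ell > 0\). So Proposition \ref{prop:criterion} gives, for every \(f \in E\), the uniform convergence
\[
T^n f = \frac{T^n f}{T^n \ell} \, \ell = \frac{Q_n f}{Q_n \ell} \, \ell \longrightarrow \frac{\mu(f)}{\mu(\ell)} \, \ell . \qedhere
\]
\end{proof}

\section{Two primitive substitutions on \texorpdfstring{\(\N_\infty\)}{the compactified naturals}} \label{sec:examples}

From here on \(\A = \N_\infty\), with the convention \(\infty \pm j = \infty\), and \(|w|_b\) is the number of occurrences of the letter \(b\) in the word \(w\). Every non-empty open set contains a finite letter, so \(\sub\) is primitive as soon as each \(b \in \N_0\) occurs in all superwords of some level.

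\subsection{Walton's substitution, which is not uniquely ergodic}
It is noted in \cite[Section 4.1]{Wal26} that, for the substitution below, the limiting frequency of \(b\) in the superwords of a finite seed decays geometrically in \(b\). We use such decay as an induction hypothesis. In the standard language of non-negative matrices, we exhibit a subinvariant vector.

\begin{theorem}[cf.\ {\cite[Theorem 4.1]{Wal26}}] \label{thm:non-UE}
Let \(\sub(0) = 1\), \(\sub(1) = 2\) and \(\sub(a) = 0 \ (a-2) \ (a+1)\) for \(a \geq 2\). Then, for all \(a, n \in \N_0\),
\[
\# \sub^n(a) \leq 3 \left( \frac{3}{2} \right)^a \left( \frac{35}{18} \right)^n , \quad \text{whereas} \quad \# \sub^n(\infty) \geq 2^n .
\]
This substitution is primitive, has no natural length function and is not uniquely ergodic.
\end{theorem}

The rate obtained in \cite{Wal26} is \(39/20\), and \(35/18 < 39/20 < 2\).

\begin{proof}
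Suppose that \(w \in (\N_0)^\ast\) satisfies \(|w|_b \leq K (2/3)^b\) for all \(b \in \N_0\). Then
\begin{align*}
|\sub(w)|_b &= |w|_{b-1} + |w|_{b+2} \leq \left( \tfrac{3}{2} + \tfrac{4}{9} \right) K \left( \tfrac{2}{3} \right)^b = \tfrac{35}{18} K \left( \tfrac{2}{3} \right)^b \quad \text{for } b \geq 1 , \\
|\sub(w)|_0 &= |w|_2 + \textstyle\sum_{b \geq 2} |w|_b \leq \left( \tfrac{4}{9} + \tfrac{4}{3} \right) K \leq \tfrac{35}{18} K .
\end{align*}
So \(\sub(w)\) satisfies the same hypothesis with \(\frac{35}{18} K\) in place of \(K\). Starting from \(w = a\) and \(K = (3/2)^a\), iterating, and summing over \(b\) gives the first bound. The second holds because \(\sub(\infty) = 0 \, \infty \, \infty\).

Every \(\sub(a)\) contains \(a+1\), and contains \(0\) if \(a \geq 2\). Hence every \(3\)-superword contains \(0\), and every \((b+3)\)-superword contains \(b\), which proves primitivity. The two bounds are incompatible with (\ref{eq:comparable}), so there is no NLF. If \(X\) were uniquely ergodic then, by Proposition \ref{prop:criterion}, the ratios \(\# \sub^{n+1}(a) / \# \sub^n(a) = (Q_n (M \bbo))(a)\) would have a limit independent of \(a\). The roots \((\# \sub^n(a))^{1/n}\) would share that limit, again contradicting the two bounds.
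\end{proof}

\subsection{A uniquely ergodic substitution with no natural length function}
The next substitution is a variant of those in \cite{FGM24,MRW25,Wal26}. It is tuned so that the superwords of \(\infty\) outgrow those of \(0\) by only a linear factor.

We use the convergence theorem for Markov chains \cite[Theorem 1.8.3]{Nor97}: if an irreducible, aperiodic stochastic matrix \(p\) on a countable set has a stationary probability vector \(\pi\), then \(p^k(a,b) \to \pi(b)\) for all \(a\) and \(b\). As these are probability vectors, \(p^k(a, \cdot)\) then also converges to \(\pi\) in total variation.

\begin{theorem} \label{thm:no NLF}
Let \(\sub(0) = 0 \ 1\) and \(\sub(a) = 0 \ (a-1) \ (a-1) \ (a+1)\) for \(a \geq 1\). Then \(\sub\) is primitive and \(X\) is uniquely ergodic. However, \(\# \sub^n(\infty) / \# \sub^n(0) \sim n/3\), so there is no natural length function and \(T\) is not strongly power convergent.
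\end{theorem}

\begin{proof}
Every \((b+1)\)-superword contains \(b\), so \(\sub\) is primitive. Fix \(f \in E\). We first treat the seed \(0\). With \(a\) and \(b\) ranging over \(\N_0\), the definition of \(\sub\) gives
\[
\sum_b (b+1) \, |\sub(a)|_b = 3(a+1) \quad \text{and} \quad \sum_a 2^{-a} \, |\sub(a)|_b = 3 \cdot 2^{-b} .
\]
Thus \(p(a,b) \coloneqq \frac{b+1}{3(a+1)} |\sub(a)|_b\) is a stochastic matrix with stationary probability vector \(\pi(b) = (b+1) 2^{-b-2}\). It is irreducible and aperiodic, since \(p(a,0)\) and \(p(a,a+1)\) are always positive. Therefore
\begin{equation} \label{eq:seed zero}
t_k \coloneqq \frac{(M^k f)(0)}{3^k} = \sum_b p^k(0,b) \frac{f(b)}{b+1} \longrightarrow \sum_b 2^{-b-2} f(b) \eqqcolon t(f) .
\end{equation}

To pass to all seeds, let \(R\) be the operator of the substitution obtained by deleting the initial \(0\) from each \(\sub(a)\), so that \(Mg = Rg + g(0) \bbo\) for \(g \in E\). By induction,
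\[
M^n f = R^n f + \sum_{k=0}^{n-1} (M^k f)(0) \, R^{n-1-k} \bbo .
\]
Put \(v_j \coloneqq 3^{-j} R^j \bbo\) and \(V_n \coloneqq v_0 + \cdots + v_{n-1}\). As \(R\) is positive and \(R \bbo \leq 3 \cdot \bbo\), we have \(\bbo = v_0 \geq v_1 \geq \cdots \geq 0\). Dividing the last display by \(3^{n-1} V_n\) gives
\begin{equation} \label{eq:weighted}
\frac{M^n f}{3^{n-1} V_n} = \frac{R^n f}{3^{n-1} V_n} + \sum_{k=0}^{n-1} \frac{v_{n-1-k}}{V_n} \, t_k .
\end{equation}
The first term on the right has modulus at most \(3 \|f\| v_n / V_n \leq 3\|f\|/n\). In the sum, the weights add up to \(1\), and the weight of \(t_k\) is at most \(1/(n-k)\). For any \(K < n\), the sum therefore differs from \(t(f)\) by at most
\[
\sum_{k < K} \frac{|t_k - t(f)|}{n-k} + \sup_{k \geq K} |t_k - t(f)| .
\]
Letting \(n \to \infty\) and then \(K \to \infty\), we see that (\ref{eq:weighted}) converges to \(t(f)\) uniformly on \(\A\). Since \(t(\bbo) = 1/2\), it follows that \(Q_n f \to 2 t(f)\) uniformly, and \(X\) is uniquely ergodic by Proposition \ref{prop:criterion}.

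Now take \(f = \bbo\). Then (\ref{eq:seed zero}) gives \(\# \sub^n(0) \sim 3^n/2\), whilst (\ref{eq:weighted}) and \(V_n(\infty) = n\) give \(\# \sub^n(\infty) \sim n 3^{n-1}/2\). The ratio is unbounded, which rules out a NLF by (\ref{eq:comparable}), and hence strong power convergence by Theorem \ref{thm:main}.
\end{proof}

\end{document}
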